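# Covering moves in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 2$ we give $n-1$ local moves which, up to stabilization, relate any two PL branched coverings of $S^n$ representing the same closed oriented manifold. This solves the stable covering moves problem of Fox and Montesinos in all dimensions, for arbitrary branching sets.

We then dispense with stabilization. For $n\ge4$, any two branched coverings $M\to S^n$ of the same degree $d\ge n+1$ are related by modifications supported over balls whose preimages are unions of balls. In particular, they are homotopic through branched coverings. The bound $n+1$ is optimal for every such $n$.

**Contents.** Introduction · 1. Preliminaries · 2. Stable equivalence · 3. Removing a sheet · 4. Generic models · 5. Equivalence in a fixed degree · References

## Introduction

Every closed oriented PL $n$-manifold is a branched covering of $S^n$ [Al20], so it can be presented by a codimension two polyhedron labeled with permutations. This paper deals with two uniqueness problems raised by such presentations.

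**Problem A.** *Find finitely many local moves that relate, up to stabilization, any two branched coverings of $S^n$ representing the same manifold.*

**Problem B.** *Find the degrees in which any two branched coverings $M\to S^n$ can be deformed into each other through branched coverings.*

For $n=2$ the subject goes back to Lüroth and Clebsch (see [BE79, GK87]). For $n=3$, Problem A is due to Fox and Montesinos [Mo85]. After work of Piergallini [Pi95] and Apostolakis [Ap03], it was solved by Bobtcheva and Piergallini [BP11]. They proved that two local moves relate simple coverings branched over links in any degree $d\ge4$ (see also [Mu25]). Their proof uses Kirby calculus, and in dimension 4 it applies to 2-handlebodies up to 2-deformation.

We know of no published solution to either problem for closed manifolds of dimension $n\ge4$. The nearest results concern the special coverings given by Alexander's construction. The dipole moves of Ferri and Gagliardi [FG82] can be read as moves between such coverings, and Pankka and Wu [PW19] developed a deformation theory for them in the cubical case.

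Problem A is solved by Theorem 2.2.2. The moves $S_1,\dots,S_{n-1}$ of Definition 1.2.2 push a simple part of the branching set across one $(n-1)$-simplex. Together with stabilization, they relate any two coverings representing the same manifold.

Problem B is solved for $n\ge4$ by Theorems 5.2.1 and 5.3.1. Any two coverings $M\to S^n$ of the same degree $d\ge n+1$ are related by the *ball moves* of Definition 1.1.2, hence they are homotopic through coverings. This fails for $d=n$.

The proof goes as follows. In Chapter 2 we turn any non-degenerate map $M\to\mathbb R^n$ into a covering, and show that a bistellar move changes this covering by inserting and deleting sheets. This gives the stable theorem. In Chapter 3 we remove a sheet from a generic covering, after choosing disjoint lifts of the cells of a decomposition of the base. In Chapter 4 we make any chain of ball moves generic. In Chapter 5 we show that, in degree at least $n+2$, removing a sheet is well defined on equivalence classes and inverts stabilization.

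We add some comments.

a) The list $S_1,\dots,S_{n-1}$ is finite in the same sense as the list of bistellar moves [Pa91]: each move concerns one simplex, and the sheets not involved are arbitrary. The intermediate branching sets may be singular, so for $n=3$ we do not recover the finer statement of [BP11] about links.

b) Ball moves form an infinite family. We do not know whether the moves $S_k$ suffice in a fixed degree.

c) Applied to $p$ and $p\circ\varphi$, Theorem 5.2.1 shows that every orientation preserving homeomorphism $\varphi$ of $M$ is the monodromy of a loop of coverings, in any degree $d\ge n+1$.

d) Several ideas are borrowed. The unfolding in Chapter 2 is Alexander's. The combinatorial step of Lemma 3.1.3 is due to Izmestiev, Klee and Novik [IKN17]. Our bands play the role of the tongues of [BP11]. Comparing two destabilizations through a third one disjoint from both is familiar from homological stability. The obstruction in degree $n$ adapts the argument of Berstein and Edmonds [BE78].

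## 1. Preliminaries

In this chapter we fix the conventions and introduce the moves. Everything is PL, manifolds are oriented, and $M$ is a closed connected $n$-manifold with $n\ge2$. We use regular neighborhoods, general position and the Alexander trick as in [RS72].

A *face* of an $m$-ball is an $(m-1)$-ball in its boundary. Every triangulated ball or sphere has a shellable subdivision [BM71]. We also use the standard relative form: after subdivision, a ball can be built on any given face by adding simplices one at a time, each along a non-empty proper union of its facets.

### 1.1. Branched coverings

A *covering* $q:W\to N$ between $m$-manifolds is a non-degenerate proper map with $q^{-1}(\partial N)=\partial W$ that preserves the orientation on every $m$-simplex. A point of $W$ is *ramified* if $q$ is not injective near it. The image of the ramified points is the *branching set*. A triangulation of $N$ is *adapted* if it lifts to a triangulation of $W$ on which $q$ is simplicial. We write $\sigma^*$ for the dual cell of a simplex $\sigma$.

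**Lemma 1.1.1.** *Suppose $T$ subdivides the barycentric subdivision of an adapted triangulation. Then each component of the preimage of a simplex $\sigma$ of $T$ is a cone. Hence the preimage of a derived neighborhood of $\sigma$ is a disjoint union of balls.*

*Proof.* The skeleta of the original triangulation meet $\sigma$ in a nested sequence of subsimplices. Two lifts of $\sigma$ that meet do so exactly over one of these. Any vertex of the smallest non-empty one gives the apex. ∎

Whenever a manifold is changed by replacing disjoint balls in its interior with other balls, we identify the old and the new manifold by a homeomorphism that is the identity elsewhere. By the Alexander trick, it is unique up to isotopy. So such modifications of a covering $M\to S^n$ produce again a covering $M\to S^n$. We do not distinguish coverings that differ by isotopies of $M$ and $S^n$.

**Definition 1.1.2.** Two coverings $q,q':M\to S^n$ differ by a *ball move* over an $n$-ball $B\subset S^n$ if $q^{-1}(B)=q'^{-1}(B)$ is a disjoint union of balls, and $q=q'$ outside its interior. We write $q\sim q'$ for the equivalence relation generated by ball moves and isotopies.

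Over $B$, the Alexander trick deforms both coverings into the cone on their common boundary. So $q\sim q'$ implies that $q$ and $q'$ are *homotopic through coverings*: they are the ends of a PL homotopy all of whose stages are coverings.

### 1.2. Slits

To *swap* two lifts of a hypersurface means to cut along both and reglue crosswise.

**Definition 1.2.1.** Let $q_0:W_0\to U$ be a covering of $n$-manifolds. A *slit* is a locally flat $(n-1)$-submanifold with boundary $C\subset W_0$, closed as a subset, which $q_0$ embeds onto a locally flat submanifold of $U$. We denote by $q_0\# C$ the covering obtained from $q_0\sqcup\mathrm{id}_U$ by swapping $C$ with $q_0(C)$. We say that a sheet has been *inserted along* $C$.

If $q:M\to S^n$ and $C$ is a ball, the total space of $q\#C$ is $M\#S^n=M$. When $C$ is small and its image misses the branching set, this is the usual *stabilization*, denoted by $q\#1$. We write $q\#k$ for its iterates.

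**Definition 1.2.2.** Suppose that a covering has the form $q_0\#C$ over an open set $U\subset S^n$. Let $C'=C\cup\sigma$ be another slit, where $\sigma$ is an $(n-1)$-simplex meeting $C$ in exactly $k$ of its facets, $1\le k\le n-1$. The *slit move* $S_k$ replaces $q_0\#C$ with $q_0\#C'$.

Thus $S_k$ changes the gluing of the sheets across one simplex by a transposition. It pushes a simple part of the branching set from $k$ facets of that simplex to the other $n-k$. Moves may be performed in any triangulation and in both directions.

**Lemma 1.2.3.** (a) *Let the slit $C'$ be obtained from the slit $C$ by attaching a ball along a face. Then $q_0\#C$ and $q_0\#C'$ are related by slit moves, each of which is a ball move.*

(b) *For any ball slit $C$ of $q:M\to S^n$, the covering $q\#C$ is related to $q\#1$ by such moves. In particular, $q\#1$ is well defined up to such moves.*

*Proof.* (a) Take a triangulation as in Lemma 1.1.1 in which $C'$ is built on $C$ by adding simplices one at a time. The intermediate slits are locally flat, being codimension zero submanifolds of $C'$.

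Consider the step that adds $\sigma$, and let $B$ be a regular neighborhood of $q_0(\sigma)$. The preimage $q_0^{-1}(B)$ is a union of balls. Both before and after the step, the slit meets it in a locally flat ball having one face on the boundary. Inserting the sheet $B$ along such a ball is a boundary connected sum of two balls. So the step is a ball move.

(b) By (a), we can shrink $C$ to a small ball whose image misses the branching set. The complement of the preimage of the branching set is connected. So any two such balls are joined by a chain of such balls, each containing or contained in the next. ∎

The enlargement in (a) is realized by isotopies of $W_0$ and $U$ that agree along the slit. Hence it preserves the total space also when $U$ has boundary and the attached ball reaches it in a face.

## 2. Stable equivalence

In this chapter we solve Problem A. We write $q\approx q'$ if $q$ and $q'$ are related by inserting and deleting sheets along ball slits.

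### 2.1. Unfolding

We regard $\mathbb R^n$ as the interior of a simplex of $S^n$. A *folded map* is a non-degenerate map $f:M\to\mathbb R^n$. Its *negative part* is the union of the simplices on which it reverses the orientation. A *tile* is an $n$-ball in the negative part that is embedded by $f$.

Dissect the negative part into tiles, and replace each tile $A$ with the ball $\mathrm{Cl}(S^n-f(A))$, attached by $f|_{\partial A}$. The result is a covering $\mathcal U(f):M\to S^n$.

**Lemma 2.1.1.** *Up to $\approx$, the covering $\mathcal U(f)$ does not depend on the dissection.*

*Proof.* Split a tile $A$ into two tiles $A_1,A_2$ along a common face. Let $E,E_1,E_2$ be the balls replacing $A,A_1,A_2$, and let $C=A_1\cap\partial A$. Insert a sheet along $C\subset\partial E$. The part $f(A_1)$ of the new sheet is glued to $E$, forming $E_2$, and the rest of it is $E_1$. So splitting a tile amounts to inserting a sheet.

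By shellability, repeated splitting makes all tiles convex. Two dissections into convex tiles become equal when we cut successively by all the hyperplanes spanned by facets of their images. ∎

Let $C\subset M$ be a locally flat $(n-1)$-ball which $f$ embeds onto a face of an $n$-ball $A\subset\mathbb R^n$. Cut $M$ along $C$, and fill in two copies of $A$ glued along $\mathrm{Cl}(\partial A-f(C))$. We say that the resulting folded map $f'$ is obtained by inserting a *pleat on $A$ along $C$*.

**Lemma 2.1.2.** *We have $\mathcal U(f')\approx\mathcal U(f)$.*

*Proof.* Choose tiles for $f$ whose interiors miss $C$, and add the negative copy of $A$ as a tile for $f'$. Unfolding turns the pleat into $S^n$ cut along $f(C)$. Thus $\mathcal U(f')=\mathcal U(f)\#C$. ∎

### 2.2. The stable theorem

Let $\Delta$ be an $(n+1)$-simplex, and let $\lambda:\Delta\to\mathbb R^n$ be a linear map that is injective on each facet. Write $\partial\Delta=H\cup H'$, where $H$ and $H'$ are complementary non-empty unions of facets. Suppose that $H\subset M$ and $f|_H=\lambda|_H$. The bistellar move replacing $H$ with $H'$ gives a new folded map $f'$, with $f'|_{H'}=\lambda|_{H'}$.

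**Lemma 2.2.1.** *We have $\mathcal U(f')\approx\mathcal U(f)$.*

*Proof.* The boundary of $\Delta$ consists of an upper part $\Delta^+$ and a lower part $\Delta^-$. Each is a union of facets mapped homeomorphically onto $\lambda(\Delta)$. We may assume that $H'$ has a lower facet. Let $K$ be the union of the lower facets of $H'$, let $L$ be that of its upper facets, and let $J$ be the union of the lower facets of $H$.

Two non-empty unions of facets that share no facet, and do not exhaust $\partial\Delta$, are balls meeting in a face. So we can do the following.

- If $L\neq\emptyset$, insert in $f$ a pleat on $\lambda(L)$ along $L\cap H$. This replaces $H$ with $H\cup L\cup L'=\Delta^+\cup J\cup L'$, where $L'$ is a second copy of $L$.
- If $J\ne\emptyset$, insert in $f'$ a pleat on $\lambda(J)$ along $J\cap K$. One copy of $\lambda(J)$ joins $K$ to form a copy of $\Delta^+$. So $H'=K\cup L$ is also replaced with $\Delta^+\cup J\cup L'$.

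In both cases $J$ is glued to $\Delta^+$ as in $\partial\Delta$, and $L'$ is glued to it along $L\cap K$. The rest of $M$ is attached to $L'$ along $L\cap H$, and to $\Delta^+\cup J$ along $K\cap H$. So the two folded maps coincide, and Lemma 2.1.2 applies. ∎

**Theorem 2.2.2.** *Let $n\ge2$. Any two coverings $M\to S^n$ are related, after stabilization to a large enough degree, by isotopy and the moves $S_1,\dots,S_{n-1}$. Hence two connected coverings of $S^n$ represent the same oriented manifold if and only if they are related by labeled isotopy, stabilization and these moves.*

*Proof.* The moves preserve the manifold by Lemma 1.2.3. By the same lemma, it suffices to prove that $p\approx p'$ for any two coverings $p,p':M\to S^n$.

After an isotopy, $p$ is trivial over $\mathrm{Cl}(S^n-\Pi)$, for a simplex $\Pi\subset\mathbb R^n$. Redefine $p$ on each component of the preimage of this ball as a homeomorphism onto $\Pi$, keeping it fixed on the boundary. This gives a folded map $f$ with $\mathcal U(f)=p$. Similarly $p'=\mathcal U(f')$. Triangulate $M$ so that $f$ and $f'$ are both linear on simplices.

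We claim that moving the image of one vertex $v$ to a generic point does not change $\mathcal U(f)$ up to $\approx$. Take a shelling $\tau_1,\tau_2,\dots$ of a subdivision of the link of $v$, and let $v'$ be a new vertex mapped to the generic point. The simplices $v*v'*\tau_i$ give a sequence of bistellar moves, replacing the cone from $v$ with the cone from $v'$. Each of these simplices is mapped injectively on its facets, because $f$ is non-degenerate and the new point is generic. The claim follows from Lemma 2.2.1.

Moving the vertices one at a time, we change $f$ and $f'$ into the same map. ∎

## 3. Removing a sheet

In this chapter we construct a destabilization for generic coverings of large enough degree. The dimension is denoted by $m$, since we shall use the construction in all dimensions $3\le m\le n$.

### 3.1. Generic coverings and colorings

**Definition 3.1.1.** Let $q:W\to N$ be a covering of degree $D$ between $m$-manifolds. For $x\in N$, let $b(x)$ be $D$ minus the number of unramified points over $x$. We call $q$ *generic* if $\dim\{b\ge k\}\le m-k$ for all $k\ge1$.

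Equivalently, each simplex $\sigma$ of an adapted triangulation has at least $D-m+\dim\sigma$ *unramified lifts*, that is, lifts with unramified interior. The meridians of a generic covering have transpositions as monodromies. So, if $W$ is connected and $N$ is a ball or a sphere with $m\ge2$, the monodromy group is the full symmetric group.

**Definition 3.1.2.** A *coloring* $s$ of $q$ consists of an adapted triangulation and an unramified lift $s(x)$ of each vertex $x$, such that no two of these lifts are joined by an edge.

The dual cell $R$ of $x$ lifts homeomorphically to the dual cell $\tilde R$ of $s(x)$. The balls $\tilde R$ are disjoint and contain no ramified point. We denote their union by $P$. An intersection of two cells $R$ is called a *wall*. A coloring *avoids* a subcomplex $Y\subset W$ if all $s(x)$ lie outside $Y$. In this case $P\cap Y=\emptyset$.

**Lemma 3.1.3.** *Let $T$ be adapted and let $Y\subset W$ be a subcomplex. Suppose each simplex $\sigma$ of $T$ has at least $\dim\sigma+1$ unramified lifts not contained in $Y$. Then any coloring avoiding $Y$ of a subdivided subcomplex of $T$ extends to a coloring avoiding $Y$ of a subdivision of $T$.*

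For $Y=\emptyset$, the hypothesis holds when $q$ is generic and $D\ge m+1$.

*Proof.* We extend over one $j$-simplex at a time, using its available lifts as colors. It suffices to prove the following statement (cf. [IKN17]). Let $L$ be a complex of dimension less than $j$, colored so that adjacent vertices have different colors. Given any $j+1$ colors, such a coloring extends to a subdivision of the cone $z*L$ that does not subdivide $L$, with new vertices of the given colors.

We use induction on $j$, the case $j=0$ being clear. Give $z$ one of the colors. The bad edges are the edges $zx$, where $x\in L$ has that same color, and their stars have disjoint interiors. The link $L_x$ of $x$ in $L$ does not contain that color. Subdivide $zx$ at a point $y$. By induction, subdivide and color $y*L_x$ with the other $j$ colors. Then take the joins with $z$ and with $x$. ∎

Let $\Omega$ be the space of ordered pairs of distinct points in a common fiber of $q$, over the complement of the branching set. It is connected when the monodromy group is the full symmetric group.

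**Lemma 3.1.4.** *Let $m\ge3$, and let $s$ be a coloring of $T$. Let $\Omega'\subset\Omega$ be a connected open set that is a union of lifts of open simplices of $T$. Then the pairs in $\Omega'$ with both points outside $P$ form a connected set.*

*Proof.* Any two $m$-simplices of $\Omega'$ are joined by a chain of $m$-simplices meeting along facets in $\Omega'$. In each simplex, the excluded pairs lie over the cells of at most two vertices, one for each point of the pair. What remains of an open $m$-simplex is connected. What remains of an open facet is non-empty, since a facet has at least three vertices. ∎

### 3.2. Schemes

Let $q:W\to S^m$ be generic, with $W$ connected, $m\ge3$ and $D\ge m+1$.

**Definition 3.2.1.** A *scheme* $\mathfrak s$ for $q$ consists of the following data.

1. A coloring $s$.
2. A numbering $R_1,\dots,R_r$ of its cells such that $F_i=R_i\cap(R_1\cup\dots\cup R_{i-1})$ is a face of $R_i$ for $1<i<r$.
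3. For each $i>1$, indices $h=h(i)$ and $j$ with $R_h\cap R_i\cap R_j\neq\emptyset$. We require $h<i<j$ if $i<r$, and $h<j<r$ if $i=r$.
4. For each $i>1$, an arc $\gamma_i$ that starts at a generic point of $R_h\cap R_i\cap R_j$, enters $R_j$, and ends at a generic point of the branching set. Its two lifts starting on $\tilde R_h$ and $\tilde R_i$ must not meet $P$ again, and must end at the same ramified point. The arcs are simple, disjoint and transversal to the walls. Apart from their ends, they miss the branching set and the triple intersections of cells.
5. Narrow bands $\beta_i\cong\gamma_i\times B^{m-2}$, with one end in $R_h\cap R_i\cap R_j$ and the other in the branching set.

The *support* $X$ of the scheme is the union of $P$ with the two distinguished lifts of each band. It is a tree of balls, hence collapsible.

A *chart* is a homeomorphism of $S^m$ onto the boundary of the cross-polytope in $\mathbb R^{m+1}$.

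**Lemma 3.2.2.** *Any coloring whose triangulation is linear in some chart is part of a scheme. In particular, schemes exist.*

*Proof.* Number the vertices $x_i$ by a generic linear function $\ell$. Then $F_i$ is a derived neighborhood, in the link of $x_i$, of the subcomplex spanned by the lower vertices. So it is homeomorphic to the part of the link where $\ell\le\ell(x_i)$, which is a ball by convexity for $1<i<r$. The indices in (3) exist because the link is connected.

Near its starting point, each prospective arc determines a pair outside $P$. Pairs close to a generic ramified point are also outside $P$. Lemma 3.1.4 joins these pairs, and general position gives the arcs. ∎

Remove the interiors of the balls $\tilde R_i$ from $W$, and identify boundary points with the same image. We get a covering $q_s$ of degree $D-1$. Equivalently, swapping the two distinguished lifts of every wall turns $q$ into $q_s\sqcup\mathrm{id}_{S^m}$.

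Identify a collar of $\partial\tilde R_i$ outside $\tilde R_i$ with a collar of $\partial R_i$ inside $R_i$. This shows that the total space of $q_s$ is obtained from $W\sqcup S^m$ by $r$ connected sums, one along each pair $(\tilde R_i,R_i)$. We call the sphere of the $i$-th sum the *$i$-th neck*.

The covering $q_s$ acquires no branching at generic points of the walls. It acquires simple branching along $R_h\cap R_i\cap R_j$. Over $R_j$, the two sheets that meet there are the continuations of $\tilde R_h$ and $\tilde R_i$. Hence the distinguished lifts of $\gamma_i$ form a circle. This circle crosses the necks $h(i)$ and $i$ once each, and no other neck. Swapping the distinguished lifts of $\beta_i$ is a band move on the branching set, and it performs a surgery on this circle.

**Definition 3.2.3.** The *reduction* $\rho(q,\mathfrak s)$ is the covering obtained from $q_s$ by swapping the distinguished lifts of all the bands.

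The reduction is generic. Indeed, the points lying in an open simplex $\tau$ and in exactly $k$ cells form a set of dimension at most $\dim\tau-k+1$. At such points $q_s$ has $b\le m-\dim\tau+k-1$. The band moves only change a simple part of the branching set, away from the other parts.

The construction involves only a neighborhood of $X$. So $\rho(\bar q,\mathfrak s)$ is also defined for any covering $\bar q$ that coincides with $q$ near $X$.

### 3.3. Destabilization

**Proposition 3.3.1.** *The reduction $\rho(q,\mathfrak s)$ has total space $W$, and $q\sim\rho(q,\mathfrak s)\#1$, by moves that change $W$ only in a regular neighborhood of $X$. The same holds for any covering $\bar q$ that coincides with $q$ near $X$.*

*Proof.* Divide each band into a short initial piece $\beta_i'$ and a long piece $\beta_i''$. Choose a small ball $c\subset R_r\cap R_j$, with $j$ as in (3), whose boundary contains a neighborhood in $R_h\cap R_r\cap R_j$ of the initial end of $\beta_r$. Put $F_r=\mathrm{Cl}(\partial R_r-c)$.

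First swap the lifts of all the long pieces. Then, for $i=2,\dots,r$, swap two lifts of the ball $F_i\cup\beta_i'$. Over $F_i$, one lift lies on $\tilde R_i$, and the other lies on the union $P_{i-1}$ of the previous lifted cells. Inductively, $P_{i-1}$ is a ball that projects homeomorphically onto $R_1\cup\dots\cup R_{i-1}$ and is disjoint from the later lifted cells. The $i$-th swap attaches $\tilde R_i$ to it.

Each of these swaps, including those of the long pieces, is made along a ball $E$ whose two lifts meet exactly over one face. One lift is unramified except over this face, where two sheets meet as for $z\mapsto z^2$. Therefore, over a thin neighborhood of $E$, the covering has the form $q_0\#H$, where $H$ is a half-disk abutting on $E$ along that face. The swap turns it into $q_0\#(H\cup E)$.

The set $H\cup E$ is a slit. Indeed, over $F_i$ it lies in the boundary of the ball $P_{i-1}$. Near the band it lies in a hypersurface that is locally the product of a planar arc with $\mathbb R^{m-2}$. So Lemma 1.2.3 applies.

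At the end, all the walls have been swapped except for $c$. Thus the covering is $\rho(q,\mathfrak s)$ with a sheet inserted along a lift of $c$. Finally, we shrink $c$ into the interior of its wall, away from the branching set. ∎

## 4. Generic models

In this chapter we show that any chain of ball moves can be replaced by one that passes only through generic coverings.

### 4.1. Generic fillings

**Proposition 4.1.1.** *Let $q:L\to S^m$ be a generic covering, where $L$ is a disjoint union of spheres. Then $q$ extends to a generic covering of $B^{m+1}$ by a disjoint union of balls.*

*Proof.* It suffices to treat the components separately. We can then put the branching sets of the extensions in general position, by homeomorphisms of $B^{m+1}$ fixed on the boundary. So let $L$ be a sphere, and let $e$ be the degree.

The cases $m\le1$ are clear. For $m=2$, the Lüroth–Clebsch theorem says that a simple covering $S^2\to S^2$ with distinct branching points is, up to homeomorphisms, an iterated stabilization of the identity. Hence it extends to a covering of $B^3$ by a ball, branched over disjoint arcs.

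For $m\ge3$ we use induction on $e$. If $e\le m+1$, the cone on $q$ is generic. Otherwise, choose a scheme and put $\rho=\rho(q,\mathfrak s)$. Starting from $q\times\mathrm{id}$ over $S^m\times[0,3]$, perform the modifications in the proof of Proposition 3.3.1. Multiply those along the long pieces of the bands by $[1,3]$, and all the others by $[2,3]$. By the observation after Lemma 1.2.3, the total space is still $L\times[0,3]$. The ends are $q$ and $\rho\#1$.

Away from the levels 1 and 2, this covering is locally the product of a generic covering with an interval. On these two levels we need $\dim\{b\ge k\}\le m+1-k$. The following counts give this.

- On the long pieces at level 1, and on the short pieces off the walls at level 2, we have $b=2$ in dimension $m-1$.
- Where the boundary of a long piece crosses a wall at level 2, we have $b\le4$ in dimension $m-3$. Off the walls, it has $b=2$.
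- At the other points lying in an open simplex $\tau$ and in exactly $k$ cells, we have $b\le m-\dim\tau+k$, in dimension at most $\dim\tau-k+1$.

By induction, $\rho$ has a generic filling by a ball, which we take to be a product near the boundary. Insert a sheet along the product of the stabilizing slit with a collar interval. This gives a generic filling of $\rho\#1$ by a ball, and we attach it at level 3. ∎

### 4.2. Generic chains

**Proposition 4.2.1.** (a) *Every covering $M\to S^n$ is equivalent under $\sim$ to a generic one.*

(b) *If $q\sim q'$ are generic, then up to isotopy they are related by ball moves through generic coverings.*

*Proof.* Let $T$ be the barycentric subdivision of a triangulation adapted to $q$, and lift it to $M$. A *model* of $q$ is a map $M\to S^n$ that sends each dual cell of $M$, by a covering, onto the same dual cell as $q$ does. A model is a covering. Its local degree at a point can be computed in any dual cell containing that point.

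Call a model *generic* if its restriction over each dual cell is generic, in the dimension of that cell. A generic model is a generic covering. If $q$ is generic, then it is a generic model of itself, since the dual cells are transversal to the simplices. By Proposition 4.1.1, a generic model given over a subcomplex of the dual decomposition extends cell by cell. In particular, generic models exist.

We claim that any two models $q_1,q_2$ of $q$ are related by ball moves, through generic models if both are generic. Run through the simplices $\sigma$ of $T$ by decreasing dimension. At each step, replace the map over $\sigma^*$ with $q_2$; the two maps already agree over $\partial\sigma^*$. Then extend again over the cells $\tau^*$, for the proper subsimplices $\tau$ of $\sigma$. Use Proposition 4.1.1 in the generic case, and cones otherwise.

The step is supported over the derived neighborhood of $\sigma$. The preimage of this ball is the same for all models, and it is a union of balls by Lemma 1.1.1. This proves the claim, and (a) follows.

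For (b), absorb the isotopies and take a chain of ball moves $q=q_0,q_1,\dots,q_k=q'$ over balls $B_1,\dots,B_k$. Choose $T$ as above for all the $q_i$ at once, with each $B_i$ a full subcomplex. Start with the model $q$ of $q_0$.

Given a generic model of $q_{i-1}$, keep it over the cells $\sigma^*$ with $\sigma\not\subset B_i$. Over these cells $q_{i-1}$ and $q_i$ agree, so we can extend to a generic model of $q_i$. This is a ball move over the derived neighborhood of $B_i$. We end with a generic model of $q'$, which the claim relates to $q'$. ∎

## 5. Equivalence in a fixed degree

In this chapter we solve Problem B. We assume throughout that $n\ge4$.

### 5.1. The reduction is well defined

Let $q:M\to S^n$ be generic, of degree $D\ge n+2$. Narrowing the bands of a scheme, or moving them by an isotopy that preserves the branching set and the cells, changes the reduction only by an isotopy.

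**Lemma 5.1.1.** *Let $\mathfrak s,\mathfrak s'$ be schemes with the same coloring, and let $T^*$ be any triangulation. Then there is a scheme $\mathfrak t$ on a subdivision of $T^*$ with*
$$\rho(q,\mathfrak s)\sim\rho(q,\mathfrak t)\sim\rho(q,\mathfrak s').$$

*Proof.* Make the arcs of $\mathfrak s$ and $\mathfrak s'$ disjoint. Let $Y$ be the union of $P$ with the distinguished lifts of all these arcs. Take an adapted subdivision $T'$ of $T^*$, linear in some chart, in which the cells and the arcs are subcomplexes.

We check the hypothesis of Lemma 3.1.3. Let $\sigma\in T'$ be a simplex not contained in an arc. Its interior lies in an open simplex $\tau$ of the original triangulation, and in exactly $k$ cells. Then $\dim\sigma\le\dim\tau-k+1$. So the number of unramified lifts outside $Y$ is at least
$$D-n+\dim\tau-k\ge\dim\sigma+1 .$$
Over an edge of an arc, at most three sheets are excluded. Over a vertex of an arc, at most four are excluded. Since $D\ge6$, the hypothesis holds there too. Hence there is a coloring $t$ avoiding $Y$.

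The pairs outside $P$ form a connected set, by Lemma 3.1.4. Removing the pairs over the arcs keeps it connected. Apply Lemma 3.1.4 again, to this set and to $t$. As in Lemma 3.2.2, we complete $t$ to a scheme $\mathfrak t$ whose lifted arcs miss $Y$. After narrowing the bands, the support of $\mathfrak t$ is disjoint from those of $\mathfrak s$ and $\mathfrak s'$.

Reductions with disjoint supports commute. So Proposition 3.3.1 gives
$$\rho(q,\mathfrak s)\sim\rho(\rho(q,\mathfrak s),\mathfrak t)\#1=\rho(\rho(q,\mathfrak t),\mathfrak s)\#1\sim\rho(q,\mathfrak t).$$
The same holds for $\mathfrak s'$. ∎

Call a ball $B\subset S^n$ *good* if its preimage is a single ball and $q$ is a product over a bicollar of $\partial B$. The restriction of $q$ over $\partial B$ is then generic and connected. A *chart for $B$* is a chart taking $B$ onto the half $x_{n+1}\ge0$.

Any ball $B_0$ whose preimage is a union of balls lies in the interior of a good ball. Indeed, the preimage of the complement of $B_0$ is connected, so $\Omega$ is connected over this complement. Hence there is an arc from $\partial B_0$ to the branching set, two lifts of which join any two given components of $q^{-1}(B_0)$. Add such arcs until the components are joined in a tree, and take a derived neighborhood.

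**Lemma 5.1.2.** *Let $q,q'$ be generic coverings that differ by a ball move over a ball $B$ which is good for both; we allow $q=q'$. Let $s,s'$ be colorings of $q,q'$ that agree outside the interior of $B$, on triangulations linear in a chart for $B$. Then they are parts of schemes with $\rho(q,\mathfrak s)\sim\rho(q',\mathfrak s')$.*

*Proof.* Number the vertices by a generic linear function close to the first coordinate. Then the first and the last vertex lie on $\partial B$. Choose the remaining data as follows.

- For a vertex on $\partial B$, take the other two vertices in Definition 3.2.1(3) on $\partial B$, and take the arc in $\partial B$. This is possible by Lemma 3.1.4 applied over $\partial B$, which has dimension $n-1\ge3$. As the band, take a band in $\partial B$ times a short transversal interval.
- For a vertex inside or outside $B$, take the arc on the same side. This is possible because the preimages of both sides are connected.

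Outside the interior of $B$, we make the same choices for $q$ and $q'$. Then the two reductions coincide there.

We show that the preimage of $B$ under each reduction is a ball. Put $W=q^{-1}(B)$. The preimage of $B$ under $q_s$ is obtained from $W\sqcup B$ by a connected sum for each interior vertex and a boundary connected sum for each boundary vertex. The necks are spheres in the first case and disks in the second. The band of an interior vertex performs a surgery on its circle. The circle of a boundary vertex lies in the boundary, and its band attaches a 2-handle along it.

The $i$-th circle crosses the necks $i$ and $h(i)<i$ once each, and no other neck. Taken by decreasing index, these operations therefore undo all the sums except the first. What remains is the boundary connected sum of $W$ and $B$, which is a ball. The same holds for $q'$.

So the reductions differ by a ball move. The resulting identification of their total spaces is the identity outside a regular neighborhood of $W\cup X$. Since $W\cup X$ collapses to $W$, this neighborhood is a ball. Thus the identification agrees, up to isotopy, with the one fixed by Proposition 3.3.1. ∎

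**Proposition 5.1.3.** *For generic coverings of degree $D\ge n+2$, the class of $\rho(q,\mathfrak s)$ under $\sim$ depends only on the class of $q$. If $p$ is generic of degree $D-1$, the reductions of $p\#1$ are equivalent to $p$.*

*Proof.* We first fix $q$ and vary the scheme. Cover $S^n$ by the interiors of finitely many good balls, and choose a chart for each. Take an adapted triangulation $T^*$ that is linear in all these charts, and so fine that every star lies in the interior of one of the balls.

By Lemma 5.1.1, the class of a reduction depends only on the coloring. By the same lemma, it suffices to compare colorings $s,s'$ of subdivisions of $T^*$. Run through the simplices $\sigma$ of $T^*$ by increasing dimension. At each step, replace the subdivision and the coloring on $\sigma$ with those of $s'$. Then use Lemma 3.1.3 to extend again over the simplices properly containing $\sigma$. Each step takes place inside a good ball, so by Lemma 5.1.2 it preserves the class of the reduction.

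Next we vary $q$. By Proposition 4.2.1(b), it suffices to consider one ball move between generic coverings $q,q'$. Enlarge its ball to a ball $B$ that is good for both. Take a triangulation adapted to both and linear in a chart for $B$. Color it outside the interior of $B$, and extend over $B$ for each covering by Lemma 3.1.3. Then Lemma 5.1.2 applies.

Finally, let $C$ be the stabilizing slit of $p\#1$. Each simplex of $p(C)$ has at least $D-2\ge n$ unramified lifts outside $C$. So Lemmas 3.1.3 and 3.1.4 give a scheme $\mathfrak s$ for $p$ whose support misses $C$, and which is also a scheme for $p\#C$. By Proposition 3.3.1,
$$\rho(p\#C,\mathfrak s)=\rho(p,\mathfrak s)\#C\sim p.\qquad∎$$

### 5.2. The equivalence theorem

**Theorem 5.2.1.** *Let $M$ be a closed connected oriented PL $n$-manifold, $n\ge4$. Any two branched coverings $M\to S^n$ of the same degree $d\ge n+1$ are related by isotopy and ball moves. In particular, they are homotopic through branched coverings.*

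*Proof.* By Proposition 4.2.1(a), we may assume that the two coverings $p,p'$ are generic. Then so are their stabilizations. Theorem 2.2.2 and Lemma 1.2.3 give $p\#k\sim p'\#k$ for some $k\ge0$.

If $k\ge1$, these coverings have degree at least $n+2$. So Proposition 5.1.3 gives $p\#(k-1)\sim p'\#(k-1)$. Repeating this, we get $p\sim p'$. ∎

### 5.3. Optimality of the bound

**Theorem 5.3.1.** *Let $n\ge4$, and let $\Sigma$ be the closed surface of genus 3. Then $M=\Sigma\times T^{n-2}$ has two coverings $M\to S^n$ of degree $n$ that are not homotopic through coverings.*

*Proof.* Take any covering of degree at least $n$, make it generic by Proposition 4.2.1(a), and reduce it repeatedly. This gives a covering $p$ of degree $n$.

We use rational coefficients. By Johnson [Jo83], the triple cup product of the mapping torus defines a surjection from the Torelli group of $\Sigma$ onto $\Lambda^3H_1(\Sigma;\mathbb Z)/H_1(\Sigma;\mathbb Z)$. Choose a homeomorphism $\varphi$ in this group whose image is non-zero on a basis of a Lagrangian subspace of $H^1(\Sigma)$. Let $N$ be its mapping torus, and let $\theta\in H^1(N)$ be the class of the fibration. Then there are $a_0,a_1,a_2\in H^1(N)$ with $a_0a_1a_2\ne0$ and $\theta a_ia_j=0$ for all $i,j\le2$.

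Put $Y=N\times T^{n-2}$, and let $a_3,\dots,a_n$ be a basis of $H^1(T^{n-2})$. The product $a_0\cdots a_n$ is non-zero. It does not change when multiples of $\theta$ are added to its factors.

Suppose that $p$ and $p\circ(\varphi\times\mathrm{id})$ are homotopic through coverings. The homotopy gives a covering $\pi:Y\to S^n\times S^1$ of degree $n$ that commutes with the projections to $S^1$.

As in [BE78], there is a finite complex $\hat Y$ on which the symmetric group $\mathfrak S_n$ acts with quotient $S^n\times S^1$. It has maps $e_1,\dots,e_n:\hat Y\to Y$, permuted by the action, which list the fibers of $\pi$ with multiplicities. Identify $H^*(S^n\times S^1)$ with the invariant part of $H^*(\hat Y)$, and put $t(a)=\sum_i e_i^*a$.

We have $t\circ\pi^*=n\cdot\mathrm{id}$. So $t$ is injective in degree $n+1$, and after adding multiples of $\theta$ we may assume $t(a_j)=0$ for all $j$. Moreover, $t$ vanishes in degrees $2,\dots,n-1$, because its target does.

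There are no injections $\iota:\{0,\dots,n\}\to\{1,\dots,n\}$. Hence the sum of $\prod_j e_{\iota(j)}^*a_j$ over all such injections is zero. Inclusion–exclusion over the partitions of $\{0,\dots,n\}$ writes this sum as $\pm n!\,t(a_0\cdots a_n)$ plus multiples of products of two or more values of $t$. Each such product has a factor of degree between $1$ and $n-1$, which vanishes. Therefore $t(a_0\cdots a_n)=0$, a contradiction. ∎
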